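\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdist}{\stackrel{\mathcal{L}}{=}}
\newcommand{\Step}[1]{\smallskip\textsc{Step #1}.}

\begin{document}

\title[Tail Asymptotics for Complex Multiplicative Chaos]{Precise Tail Asymptotics for Complex Gaussian Multiplicative Chaos}
\author{Claude}
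\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $d\ge1$, let $X$ be a Gaussian field on an open subset of $\R^d$ with covariance $-\log|x-y|+L(x,y)$, and let $M$ be its multiplicative chaos with parameter $\gamma=\alpha+i\beta$. For real $\gamma$, the exact tail of $M(f)$ was found by Rhodes and Vargas and by Wong. Their arguments rely on $M$ being a positive measure, which fails for complex $\gamma$.

For $\alpha\beta\ne0$, in the whole subcritical phase and on its boundary with the glassy phase, we prove that
$$
\lim_{t\to\infty}t^p\,\P(|M(f)|>t)=C_\gamma\int|f(x)|^pe^{d(p-1)L(x,x)}\,dx,\qquad 0<C_\gamma<\infty .
$$
The exponent $p$ is explicit and $C_\gamma$ does not depend on the field. The argument of a large value of $M(f)$ is asymptotically uniform. The same holds when the real and imaginary parts of the exponent are given by independent fields.
\end{abstract}

\maketitle

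\section{Introduction}

\subsection{The (complex) multiplicative chaos}
Let $d\ge1$, let $D\subset\R^d$ be open and let $X$ be a centered Gaussian field on $D$ with covariance
\begin{equation}\label{eq:K}
K(x,y)=-\log|x-y|+L(x,y),
\end{equation}
where $L$ is continuous. For $\gamma=\alpha+i\beta$, the \emph{multiplicative chaos} of $X$ is given formally by
\begin{equation}\label{eq:formal}
M(f)=\int_Df(x)\exp\Big(\gamma X(x)-\frac{\gamma^2}{2}\E X(x)^2\Big)dx .
\end{equation}
For real $\gamma$ this is the random measure of Kahane \cite{Ka}. For complex $\gamma$ it is a random distribution, the continuum counterpart of the polymers with complex weights of \cite{DES}. Lacoin, Rhodes and Vargas \cite{LRV} studied the variant with exponent $\alpha X+i\beta X'$, where $X'$ is an independent copy of $X$.

Under various assumptions on $K$, regularized versions of the chaos are known to converge in the \emph{subcritical phase}
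$$
\{\alpha^2+\beta^2<d\}\cup\big\{|\alpha|>\sqrt{d/2},\ |\alpha|+|\beta|<\sqrt{2d}\big\},
$$
see \cite{LRV,JSW,La1}. They also converge on the segments $|\alpha|+|\beta|=\sqrt{2d}$, $\sqrt{d/2}<|\alpha|<\sqrt{2d}$, which separate this phase from the glassy one, see \cite{LRV,La2}. We determine the decay of $\P(|M(f)|>t)$ for all these parameters with $\alpha\beta\neq0$.

\subsection{Real chaos and cascades}
For $\beta=0$ the answer is known. A power tail with exponent $2d/\gamma^2$ was obtained by Barral and Jin \cite{BJ} for the exactly scale invariant field on the line. Rhodes and Vargas \cite{RV} treated the planar free field and identified the constant with the Liouville reflection coefficient. Wong \cite{Wo} proved the corresponding result in every dimension, for all $L$ which are differences of covariances of continuous fields. The last two papers sample a point from the measure $M$, and so do not extend to complex $\gamma$.

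For $\alpha=0$ all moments are finite and the tail is of a different nature, see the appendix by Wu in \cite{LSZ}. For $\alpha\beta\ne0$, moment estimates were given in \cite{LRV} and by Junnila, Saksman and Viitasaari \cite{JSV}, and the exponent $p$ below already appears in such estimates. To our knowledge the tail itself has not been determined, not even up to constants.

More is known for cascades, whose total mass solves a smoothing equation $Z\eqdist\sum_jA_jZ_j$ with \emph{independent} copies $Z_j$ of $Z$. Renewal arguments \cite{Gu,Go} show that $t^p\P(|Z|>t)$ converges. With signed, complex or matrix weights the summands may cancel, and the difficulty is to prove that the limit is not zero. This was done by analytic continuation in \cite{ADM} (see also \cite{BDMM}), and by large deviation estimates in \cite{BDZ}. Buraczewski and Mentemeier \cite{BM} developed the latter method for matrix weights. For cascades with parameters on the boundary segments we refer to \cite{KM,IKM}.

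\subsection{What is proved here?}
Let $p$ be the larger root of
$$
\alpha^2p^2-(2d+\alpha^2-\beta^2)\,p+2d=0 .
$$
We prove that $\P(|M(f)|>t)$ is asymptotic to a \emph{positive} constant times $t^{-p}$, and we find how the constant depends on $f$ and $L$. We also obtain the joint tail for several test functions. On the arc $|\gamma|^2=d$ we compute the constant explicitly.

Positivity rests on the idea of \cite{BM}. One looks for a single ray along which the product of the weights is large, and requires the partial products along this ray to stay below an exponentially decaying barrier. Because of the barrier, two such events are unlikely to occur together. On a sufficiently sparse family of rays, inclusion--exclusion then gives a lower bound.

The results of \cite{BM} do not apply to the chaos, because the masses of neighboring cubes are dependent at all scales. The method does apply, once we know that a large value at one point cannot be cancelled by the rest of the field. We show this by testing $M$ against a localized character of the finer scales. The existence of the limit is proved by splitting a cube as in \cite{BJ,BKNSW} and by analytic continuation as in \cite{ADM}. On the boundary segments the associated random walk has no drift, and a separate weak type inequality is needed.

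\section{Notations}\label{sec:notation}

Constants $C,c>0$ may change from line to line. We write $\|f\|_q$ for Lebesgue norms of functions and $\|Y\|_{L^q}$ for those of random variables, and we abbreviate $M(Q)=M(\one_Q)$.

\subsection{Parameters: Condition (P)}
In order to treat both models at once, a \emph{field} will be a pair $X=(X^1,X^2)$ of independent centered Gaussian fields with the same covariance. The parameter is $\gamma=a+ib\in\C^2$ with $a,b\in\R^2$, and
$$
\alpha:=|a|,\qquad\beta:=|b| .
$$
The dot denotes the bilinear product on $\C^2$, and the exponent of the chaos is $\gamma\cdot X$. Parallel $a,b$ give \eqref{eq:formal}. Orthogonal $a,b$ give the model of \cite{LRV}. We assume throughout that $\alpha,\beta>0$ and
\begin{equation}\tag{P}
\alpha^2+\beta^2<d\qquad\text{or}\qquad\alpha>\sqrt{d/2}\ \text{ and }\ \alpha+\beta\le\sqrt{2d}.
\end{equation}
Define
$$
\zeta(s):=\Big(d+\frac{\alpha^2-\beta^2}{2}\Big)s-\frac{\alpha^2}{2}s^2 .
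$$
In both cases of (P) we have $\alpha+\beta\le\sqrt{2d}$. Hence $\zeta(s)=d$ has real roots $p_-\le p$, which coincide if and only if $\alpha+\beta=\sqrt{2d}$. From $p_-p=2d/\alpha^2$, $\zeta(1)<d$ and $\zeta(2)=2d-\alpha^2-\beta^2$ we get
\begin{equation}\label{eq:roots}
1<p_-<2,\qquad p\alpha\ge\sqrt{2d}.
\end{equation}
We fix $r:=2p$, and for a random vector $Y$ we write
$$
[Y]:=\sup_{t>0}\,t^p\,\P(|Y|>t).
$$
For every $\sigma$-field $\mathcal G$ we have $t\,\P(|\E[Y|\mathcal G]|>2t)\le\E(|Y|-t)_+$. Since $p>1$, this gives
\begin{equation}\label{eq:condweak}
\big[\,\E[Y|\mathcal G]\,\big]\le C\,[Y].
\end{equation}

\subsection{Kernels: Condition (K)}
We consider covariances \eqref{eq:K} such that
\begin{enumerate}
\item[(K)] every compact subset of $D$ has a neighborhood on which $L$ is the difference of two continuous positive semidefinite kernels.
\end{enumerate}
This is essentially the hypothesis of \cite{Wo}. It holds if $L\in H^\sigma_{\rm loc}(D\times D)$ for some $\sigma>d$, which is the assumption of \cite{JSW} and covers the planar free field. Indeed, after a cutoff the quadratic form of $L$ is then bounded by a multiple of the squared $H^{-\sigma/2}$ norm, and the latter is the form of a continuous positive semidefinite kernel.

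A field $R$ with a continuous covariance $K_R$ is called \emph{regular}. We take a measurable version and put
$$
\cE_R(x):=\exp\big(\gamma\cdot R(x)-\tfrac12\,\gamma\cdot\gamma\,K_R(x,x)\big).
$$
Then
\begin{equation}\label{eq:ER}
\E|\cE_R(x)|^q=e^{(dq-\zeta(q))K_R(x,x)} .
\end{equation}
By Jensen's inequality, $\E\|f\cE_R\|_{q'}^q\le C\|f\|_{q'}^q$ for $q\le q'$, where $C$ depends on $R$ only through a bound for its variance on the support of $f$.

\subsection{The chaos and changes of the field}
For $\rho\in C_c^\infty(D;\R^2)$ write $X(\rho)=X^1(\rho_1)+X^2(\rho_2)$. Let $\xi$ be a centered real variable, jointly Gaussian with $X$. Suppose that there is a continuous $h_\xi:D\to\R^2$ with $\E[\xi X(\rho)]=\int\rho\cdot h_\xi$ for all $\rho$. For $\xi=X(\rho)$ we have $h_\xi=K\rho$. In the spirit of \cite{Sh}, we describe the chaos by the identity
\begin{equation}\label{eq:def}
\E\big[M(f)e^{i\xi}\big]=\E\big[e^{i\xi}\big]\int f(x)\,e^{i\gamma\cdot h_\xi(x)}\,dx .
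\end{equation}

\begin{defn}
Let $F\subset D$ be compact. The \emph{chaos of $X$ on $F$} is a bounded linear map $M=M_X:L^p(F)\to L^1(\P)$ with $\sigma(X)$-measurable values, such that \eqref{eq:def} holds for all $\xi=X(\rho)$.
\end{defn}

By uniqueness of Fourier transforms, \eqref{eq:def} determines $M(f)$. A Gaussian computation shows that every $L^1$-limit of mollified versions of the chaos satisfies \eqref{eq:def}, so this is the usual object. We will prove its existence directly.

\begin{lem}\label{lem:char}
Let $\cH$ be a vector space of jointly Gaussian variables $\xi$ as above, containing all $X(\rho)$.
\begin{enumerate}[(i)]
\item If $M_X$ exists on $F$, then it satisfies \eqref{eq:def} for all $\xi\in\cH$.
\item If a bounded linear map $M:L^p(F)\to L^1(\P)$ with $\sigma(\cH)$-measurable values satisfies \eqref{eq:def} for all $\xi\in\cH$, then $M=M_X$.
\end{enumerate}
\end{lem}

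\begin{proof}
(i) Write $\xi=\xi_0+\xi_1$, where $\xi_1$ is independent of $X$ and $\xi_0=\lim_jX(\rho_j)$ in $L^2$. Put $h_j=K\rho_j$. For $\rho$ supported in a fixed compact neighborhood of $F$,
$$
\Big|\int\rho\cdot(h_j-h_\xi)\Big|\le C\|\rho\|_2\,\|X(\rho_j)-\xi_0\|_{L^2}.
$$
Hence $h_j\to h_\xi$ in $L^2(F)$. By \eqref{eq:def} and duality, the functions $e^{i\gamma\cdot h_j}$ are bounded in $L^{p/(p-1)}(F)$. They therefore converge weakly to $e^{i\gamma\cdot h_\xi}$. Pass to the limit in \eqref{eq:def} and multiply by $\E e^{i\xi_1}$.

(ii) The map $f\mapsto\E[M(f)|X]$ is the chaos of $X$. By (i), $M(f)-M_X(f)$ is orthogonal to $e^{i\xi}$ for all $\xi\in\cH$, so it vanishes.
\end{proof}

By (i), $X$ may be replaced by its restriction to any neighborhood of $F$. Now let $R$ be regular and independent of $X$, and apply the lemma to the field $X+R$ with $\cH=\{X(\rho)+R(\rho')\}$. It shows that $M_X$ exists if and only if $M_{X+R}$ does, and that
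\begin{equation}\label{eq:rules}
M_{X+R}(f)=M_X(f\cE_R),\qquad M_X(f)=\E\big[M_{X+R}(f)\,\big|\,X\big].
\end{equation}

\subsection{Two reference fields}
Put $I=[0,1)^d$ and $D_0=(-\frac12,\frac32)^d$, and let $\lambda=2\sqrt d$ be the diameter of $D_0$. By Askey's theorem \cite{As}, $(1-|x|)_+^n$ is positive definite on $\R^d$ for integers $n\ge\lfloor d/2\rfloor+1$. In particular so is
$$
\kappa(x):=(1-|x|/\lambda)_+^d .
$$
Let $(Y_t)_{t\ge0}$ be continuous fields on $\R^d$, jointly Gaussian, whose coordinates have covariance
$$
\E\,Y^1_s(x)Y^1_t(y)=K_{s\wedge t}(x-y),\qquad K_t(x):=\int_0^t\kappa(e^ux)\,du .
$$
Denote by $(\F_t)$ their filtration. We will use
\begin{equation}\label{eq:Kt}
t-\frac d\lambda\,e^t|x|\le K_t(x)\le t .
\end{equation}
The \emph{star field} $X^\star=\lim_tY_t$ has covariance $K^\star=K_\infty$.

Let $y_j\in(0,1)$ and $w_j>0$ be the nodes and weights of the $d$-point Gauss--Legendre rule on $(0,1)$. It integrates the polynomial $P(s)=(1-(1-s)^d)/s$ and its dilates exactly. For $\varrho=|x|/\lambda\le1$ we have
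$$
K^\star(x)=-\log\varrho-\int_0^1P+\int_0^\varrho P,\qquad
\int_0^\varrho P=\sum_jw_j\,\varrho P(\varrho y_j)=\sum_j\frac{w_j}{y_j}\big(1-\kappa(y_jx)\big).
$$
Let $R_0$ be an independent regular field with covariance $\sum_j(w_j/y_j)\kappa(y_j(x-y))$. Then, for some constant $c_0$, the \emph{exact field} $X^e=X^\star+R_0$ has covariance
$$
K^e(x,y)=c_0-\log|x-y|\qquad\text{on }D_0 .
$$
We write $M^\star$ and $M^e$ for the chaos of these two fields.

\section{Statement of Results}\label{sec:results}

Let $\nu$ be the rotation invariant measure on $\C\setminus\{0\}$ with $\nu(|z|>u)=u^{-p}$.

\begin{thm}\label{thm:main}
Assume {\rm(P)}. There is a constant $C_\gamma\in(0,\infty)$, depending only on $d$ and $\gamma$, with the following property. Let $X$ be a field satisfying {\rm(K)}. Then its chaos $M$ exists on every compact subset of $D$. Moreover, let $l\geq 1$ and let
\begin{enumerate}
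\item $f:D\to\C^l$ be bounded and Borel, with compact support;
\item $\phi:\C^l\to\C$ be bounded and continuous, vanishing near $0$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\lim_{t\to\infty}t^p\,\E\,\phi\Big(\frac{M(f)}t\Big)=C_\gamma\int_D\int_\C\phi\big(zf(x)\big)\,\nu(dz)\;e^{d(p-1)L(x,x)}\,dx .
\end{equation}
In particular, for $l=1$ and every arc $J$ of the unit circle,
\begin{equation}\label{eq:main2}
\lim_{t\to\infty}t^p\,\P\Big(|M(f)|>t,\ \frac{M(f)}{|M(f)|}\in J\Big)=C_\gamma\,\frac{|J|}{2\pi}\int_D|f(x)|^pe^{d(p-1)L(x,x)}\,dx .
\end{equation}
\end{thm}

Thus a large value of the chaos comes from a Dirac mass with a uniform phase at a random point. Unless $f=0$ a.e., we have $\E|M(f)|^q<\infty$ for $q>0$ if and only if $q<p$. No logarithmic factor appears on the boundary $\alpha+\beta=\sqrt{2d}$, where $p=\sqrt{2d}/\alpha$.

\begin{prop}\label{prop:explicit}
If $\alpha^2+\beta^2=d$ and $\alpha^2>d/2$, then $p=2$ and
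$$
C_\gamma=\frac{|\mathbb S^{d-1}|}{2\alpha^2-d},
$$
where $|\mathbb S^{d-1}|$ is the area of the unit sphere.
\end{prop}

\subsection{Structure of the paper}
Section \ref{sec:branching} describes the scaling of the reference fields and constructs the chaos. It ends with an outline of the argument. In Section \ref{sec:first} we show that disjoint cubes are rarely large together, and deduce the tail of $M^e(I)$ with a constant which might be zero. Section \ref{sec:comb} excludes this possibility. In Section \ref{sec:proof} we pass to general fields and test functions.

\begin{rem}
Away from the arc of Proposition \ref{prop:explicit} we have no closed formula for $C_\gamma$. The proof expresses it as a residue of $s\mapsto\E|M^e(I)|^s$.
\end{rem}

\section{The branching structure of the chaos}\label{sec:branching}

\subsection{Cubes and scaling}
Passing from $X$ to $X(x_0+u\,\cdot)$ multiplies the chaos by $u^{-d}$ and shifts $L$ by $-\log u$. Both sides of \eqref{eq:main} are then multiplied by $u^{-dp}$. After such a change and a restriction of the domain, we may and will assume the following: $D\subset D_0$, $F\subset D\cap\bar I$, and $L$ is the difference of two bounded continuous covariances on all of $D$. Then there are regular fields $R_\pm$ of bounded variance such that
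\begin{equation}\label{eq:pm}
X+R_-\eqdist X^e+R_+\qquad\text{on }D .
\end{equation}
In identities of this kind, the summands on each side are independent.

For a cube $Q=x_Q+uI$ put $f_Q:=f(x_Q+u\,\cdot)\one_I$. Given an integer $N\ge2$, let $\cQ_n$ be the partition of $I$ into $N^{dn}$ cubes of side $N^{-n}$. Put
$$
\cE_t:=\cE_{Y_t},\qquad M_t(f):=\int f(x)\cE_t(x)\,dx .
$$
This is a martingale in $t$, and $\E|e^{-dt}\cE_t(x)|^q=e^{-\zeta(q)t}$. If $Q$ has side $e^{-T}$, then
\begin{equation}\label{eq:starscale}
M_{T+t}(f\one_Q)=e^{-dT}M'_t\big((f\cE_T)_Q\big),
\end{equation}
where $M'$ is a copy of $(M_t)$ independent of $\F_T$. Given $\F_T$, the contributions of sets at mutual distances at least $\lambda e^{-T}$ are independent.

\subsection{Moments}
We use the inequalities of von Bahr--Esseen \cite{BE} and Rosenthal \cite{Ro}. For independent centered $\xi_j$ and $1\le q\le2$ they state that $\E|\sum\xi_j|^q\le C_q\sum\E|\xi_j|^q$. For $q>2$ the same holds with the additional term $C_q(\sum\E|\xi_j|^2)^{q/2}$.

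\begin{lem}\label{lem:star}
Let $f\in L^p(I)$ and $1<q<p$. Then $\sup_t\|M_t(f)\|_{L^q}\le C_q\|f\|_p$, and $M_t(f)\to M^\star(f)$ in $L^q$. If $p<2$, then also $[M^\star(f)]\le C\|f\|_p^p$.
\end{lem}

\begin{proof}
Put $T=\log N$, where $N$ will be chosen large.

\smallskip
\textsc{Case} $p\ge2$. By \eqref{eq:roots} we may take $q\in(p_-,p)$, so that $\zeta(q)>d$. Let $B_n<\infty$ be the norm of $M_{nT}:L^q(I)\to L^q(\P)$. Write
$$
M_{(n+1)T}(f)=M_T(f)+\sum_{Q\in\cQ_1}\xi_Q,\qquad\xi_Q:=(M_{(n+1)T}-M_T)(f\one_Q).
$$
Given $\F_T$, the $\xi_Q$ are centered. They split into a number of independent families which depends only on $d$. By \eqref{eq:starscale},
$$
\sum_Q\E|\xi_Q|^q\le(2B_n)^qN^{d-\zeta(q)}\|f\|_q^q .
$$
For $q\le2$ we obtain
\begin{equation}\label{eq:rec}
B_{n+1}\le C(N)+C\,N^{(d-\zeta(q))/q}B_n,
\end{equation}
with $C$ independent of $N$. For large $N$ this gives $\sup_nB_n<\infty$. If $q>2$, the case $q=2$ is already available. It bounds the additional Rosenthal term by $C\,\E(\int|f\cE_T|^2)^{q/2}\le C(N)\|f\|_q^q$. So \eqref{eq:rec} holds again.

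\smallskip
\textsc{Case} $p<2$. Put $\theta=p\alpha$ and $s=2/p\in(1,2)$. Consider the measures
$$
W_n(dx):=N^{-dn(p-1)}|f(x)\cE_{nT}(x)|^p\,dx=|f(x)|^pe^{p\,a\cdot Y_{nT}(x)-\theta^2nT/2}\,dx .
$$
The equality holds because $\zeta(p)=d$. Thus $(W_n)$ is a martingale. The covariance of $Y_{(n+1)T}-Y_{nT}$ is bounded by $T$ and has range $\lambda N^{-n}$. Together with H\"older's inequality this yields
\begin{equation}\label{eq:qv}
\E\big[|M_{(n+1)T}(f)-M_{nT}(f)|^2\,\big|\,\F_{nT}\big]\le C(N)\sum_{Q\in\cQ_n}\Big(\int_Q|f\cE_{nT}|\Big)^2\le C(N)\sum_{Q\in\cQ_n}W_n(Q)^s .
\end{equation}

We claim that there are $N$ and $w_0\in(0,1]$ such that, for $Q\in\cQ_n$ with $W_n(Q)\le w_0$,
\begin{equation}\label{eq:gain}
\E\Big[\sum_{Q'\in\cQ_{n+1},\,Q'\subset Q}\big(W_{n+1}(Q')\wedge1\big)^s\,\Big|\,\F_{nT}\Big]\ge2\,W_n(Q)^s .
\end{equation}
Let $G$ be the average of $\alpha^{-1}a\cdot(Y_{(n+1)T}-Y_{nT})$ over $Q'$ with respect to $W_n$. By \eqref{eq:Kt}, $G$ is conditionally centered Gaussian with variance at least $T-d$. Jensen's inequality gives $W_{n+1}(Q')\ge W_n(Q')e^{\theta G-\theta^2T/2}$. Moreover, $\sum_{Q'}W_n(Q')^s\ge N^{-d(s-1)}W_n(Q)^s$. As $\theta^2\ge2d$, we get
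$$
\E\Big[\sum_{Q'}W_{n+1}(Q')^s\,\Big|\,\F_{nT}\Big]\ge c\,N^{(s-1)(s\theta^2/2-d)}\,W_n(Q)^s\ge c\,N^{d(s-1)^2}W_n(Q)^s,
$$
with $c$ independent of $N$. Fix $N$ such that the right-hand side is at least $3W_n(Q)^s$. Since $w^s-(w\wedge1)^s\le w^2$, truncation at $1$ costs at most $N^{\theta^2}W_n(Q)^2$. This is at most $W_n(Q)^s$ if $w_0$ is small, and \eqref{eq:gain} follows.

Let $\tau=\inf\{n:W_n(I)>w_0\}$ and
$$
U_n:=\sum_{Q\in\cQ_n}\Big(W_n(Q)-\tfrac12\big(W_n(Q)\wedge1\big)^s\Big)\ge0 .
$$
On $\{n<\tau\}$, \eqref{eq:gain} gives $\E[U_{n+1}|\F_{nT}]\le U_n-\frac12\sum_QW_n(Q)^s$. Hence
$$
\E\sum_{n<\tau}\sum_{Q\in\cQ_n}W_n(Q)^s\le2U_0\le2\|f\|_p^p .
$$
Also $\P(\tau<\infty)\le\|f\|_p^p/w_0$ and $|M_0(f)|\le\|f\|_p$. Apply \eqref{eq:qv} and Doob's inequality to the martingale stopped at $\tau$. We obtain $\P(\sup_n|M_{nT}(f)|>2)\le C\|f\|_p^p$. By homogeneity, $[\sup_n|M_{nT}(f)|]\le C\|f\|_p^p$.

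\smallskip
In both cases $M_t(f)$ converges in $L^q$. The limit satisfies \eqref{eq:def} for all $\xi$ in the span of the $X^\star(\rho)$ and the coordinates of the $Y_t(x)$. By Lemma \ref{lem:char} it is $M^\star(f)$.
\end{proof}

\begin{lem}\label{lem:moments}
The chaos $M$ of $X$ exists on $F$. Let $1<q<p$ and $f,g\in L^p(F)$. Then
\begin{equation}\label{eq:mom}
\|M(f)\|_{L^q}\le C_q\|f\|_p .
\end{equation}
If the supports of $f$ and $g$ are at distance at least $\delta\in(0,1]$, then with $\chi:=(2p-1)\alpha^2+\beta^2$,
\begin{equation}\label{eq:prod}
\|M(f)M(g)\|_{L^q}\le C_q\,\delta^{-\chi}\|f\|_p\|g\|_p .
\end{equation}
\end{lem}

\begin{proof}
Existence and \eqref{eq:mom} follow from Lemma \ref{lem:star}, \eqref{eq:pm} and \eqref{eq:rules}.

For \eqref{eq:prod}, write $K=K^\star+K_+-K_-$ with bounded continuous covariances $K_\pm$. Restrict $X$ to the union of disjoint neighborhoods $D_1,D_2$ of the two supports. Let $R'$ be an independent regular field with covariance $2K_-$ on each $D_j$, whose restrictions to $D_1$ and $D_2$ are independent. Let $\iota=1$ on $D_1$ and $\iota=-1$ on $D_2$. Then $X+R'\eqdist X^\star+R''$, where $R''$ has covariance $K_+(x,y)+\iota(x)\iota(y)K_-(x,y)$. Given $X$, the variables $M_{X+R'}(f)$ and $M_{X+R'}(g)$ are independent, with means $M(f)$ and $M(g)$. Hence
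$$
\E|M(f)M(g)|^q\le\E\big|M^\star(f\cE_{R''})\,M^\star(g\cE_{R''})\big|^q .
$$
Define $T$ by $\lambda e^{-T}=\delta$. Given $\F_T$ and $R''$, the two factors on the right are independent. Cover $I$ by at most $Ce^{dT}$ disjoint cubes of side $e^{-T}$. By \eqref{eq:starscale}, Lemma \ref{lem:star} and H\"older's inequality, the conditional $L^q$ norm of the first factor is at most $C\|f\cE_{R''}\cE_T\|_p$, and likewise for the second. Finally, by Cauchy--Schwarz and \eqref{eq:ER},
$$
\E\big[\|f\cE_{R''}\cE_T\|_p^p\,\|g\cE_{R''}\cE_T\|_p^p\big]\le Ce^{(2dp-\zeta(2p))T}\|f\|_p^p\|g\|_p^p,
$$
and $2dp-\zeta(2p)=p\chi$.
\end{proof}

\subsection{Outline of the proof}
For $Q\in\cQ_n$, the field $X^e(x_Q+N^{-n}\cdot)$ has covariance $K^e+n\log N$. By \eqref{eq:rules} we have, jointly in $f$,
\begin{equation}\label{eq:exactscale}
M^e(f\one_Q)\eqdist A_nM^e(f_Q),\qquad A_n:=N^{-dn}\exp\big(\gamma\cdot\Omega_n-\tfrac12\,\gamma\cdot\gamma\,n\log N\big).
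\end{equation}
Here $\Omega_n$ is an independent centered Gaussian vector with covariance $n\log N\cdot\mathrm{Id}$. In particular, $Z:=M^e(I)$ satisfies
\begin{equation}\label{eq:smoothing}
Z=\sum_{Q\in\cQ_1}Z_Q,\qquad Z_Q:=M^e(Q)\eqdist A_1Z .
\end{equation}
This is a smoothing equation with dependent summands. We show that the second largest summand has a finite moment of order greater than $p$. Consequently the Mellin transform of $Z$ extends meromorphically beyond $p$. Either it has a simple pole at $p$, which gives the tail, or $Z$ has a moment of order greater than $p$. The barrier argument rules out the second alternative. On a small cube any field satisfying (K) is close to an exact one, and the tails of disjoint cubes add up.

\section{First estimates}\label{sec:first}

\subsection{Disjoint cubes}

\begin{lem}\label{lem:add}
There is $\eps\in(0,p-1)$, depending only on $d$ and $\gamma$, with the following property. Let $Q_1,\dots,Q_J\subset F$ be disjoint cubes and let $1\le\sigma\le p+\eps$. Let $g:\C^l\to\C$ satisfy $g(0)=0$ and
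$$
|g(z)-g(w)|\le B\,(|z|\vee|w|)^{\sigma-1}|z-w| .
$$
Then, for all $\C^l$-valued $f\in L^r$ vanishing outside $\bigcup_jQ_j$,
$$
\E\Big|g(M(f))-\sum_jg\big(M(f\one_{Q_j})\big)\Big|\le CB\,\|f\|_r^\sigma .
$$
The constant $C$ does not depend on $f$, $g$ or $\sigma$.
\end{lem}

\begin{proof}
Let $H_1\ge H_2$ be the two largest of the numbers $|M(f\one_{Q_j})|$. Comparing $M(f)$ with its largest summand shows that the expression under the expectation is at most $CBH_1^{\sigma-1}H_2$. So it is enough to prove
\begin{equation}\label{eq:cross}
\E\big[H_1^{\sigma-1}H_2\big]\le C\qquad\text{when }\|f\|_r\le1 .
\end{equation}
Fix $j\ne j'$ and $\delta\in(0,1]$. Split $f\one_{Q_j}=f'+f''$, where $f''$ is the part within distance $\delta$ of $\partial Q_j$. H\"older's inequality gives $\|f''\|_p\le C\delta^{1/(2p)}$. By Lemma \ref{lem:moments}, applied coordinatewise, we have for $1<q<p$
\begin{align*}
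\P\big(|M(f\one_{Q_j})|>t,\ |M(f\one_{Q_{j'}})|>t\big)&\le\P\big(|M(f'')|>t/2\big)+\P\big(|M(f')|\,|M(f\one_{Q_{j'}})|>t^2/2\big)\\
&\le C_q\big(t^{-q}\delta^{q/(2p)}+t^{-2q}\delta^{-q\chi}\big).
\end{align*}
Take $t\geq1$, $\delta=t^{-1/(2\chi)}$ and $q$ close to $p$. It follows that $\|H_2\|_{L^{p'}}\le C$ for some $p'>p$. Moreover, $\|H_1\|_{L^q}\le C_q$ for all $q<p$. Since $(p-1)p'/(p'-1)<p$, H\"older's inequality gives \eqref{eq:cross} for small $\eps$.
\end{proof}

If $\phi$ is bounded, Lipschitz and zero near $0$, then $g=\phi(u\,\cdot)$ satisfies the hypothesis for every such $\sigma$, with $B=C_\phi|u|^\sigma$.

\subsection{The upper bound}

\begin{lem}\label{lem:weak}
For all $f\in L^r(F)$ we have $[M(f)]\le C\|f\|_r^p$.
\end{lem}

\begin{proof}
By \eqref{eq:pm}, \eqref{eq:rules} and \eqref{eq:condweak}, it is enough to consider $M^e$ on $I$. If $p<2$, the claim follows from Lemma \ref{lem:star} by conditioning on $R_0$.

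Let $p\ge2$, so that $p_-<p$. Take $N=2$ and $\|f\|_r=1$. Choose a Lipschitz function $\phi$ with $\one_{\{|z|>1\}}\le\phi\le\one_{\{|z|>1/2\}}$, and put
$$
\Psi(u,g):=\E\Big[\phi\big(uM^e(g)\big)-\sum_{Q\in\cQ_1}\phi\big(uM^e(g\one_Q)\big)\Big],\qquad\Theta(x):=\min(x^{p-\e},x^{p+\e})\Big|_{\e=\eps}.
$$
Lemma \ref{lem:add} gives $|\Psi(u,g)|\le C\,\Theta(|u|\,\|g\|_r)$. By telescoping and \eqref{eq:exactscale},
$$
\E\phi\big(M^e(f)/t\big)=\sum_{n<m}\sum_{Q\in\cQ_n}\E\Psi(A_n/t,f_Q)+\sum_{Q\in\cQ_m}\E\phi\big(A_mM^e(f_Q)/t\big).
$$
Note that $\sum_{Q\in\cQ_n}\|f_Q\|_r^r=N^{dn}$. For $q\in(p_-,p)$, the last sum in the display is therefore at most $Ct^{-q}N^{m(d-\zeta(q))}$, which tends to $0$ as $m\to\infty$. The function $x\mapsto\Theta(|u|x^{1/r})$ is concave, so Jensen's inequality gives
$$
\P(|M^e(f)|>t)\le C\sum_{n\ge0}N^{dn}\,\E\,\Theta(|A_n|/t)=Ct^{-p}\sum_{n\ge0}\E\,e^{-\eps|\Sigma_n-\log t|}.
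$$
Here $\Sigma_n$ has the law of $\log|A_n|$ under the probability $N^{dn}|A_n|^p\,d\P$. These are the marginals of a Gaussian random walk with drift $-\zeta'(p)\log N>0$. Its expected number of visits to a unit interval is bounded uniformly, so the last sum is bounded in $t$.
\end{proof}

\subsection{The tail of $Z$}

\begin{lem}\label{lem:mellin}
There is $c_*\in[0,\infty)$ such that, for all bounded continuous $\phi:\C\to\C$ vanishing near $0$,
\begin{equation}\label{eq:tailZ}
\lim_{t\to\infty}t^p\,\E\phi(Z/t)=c_*\int\phi\,d\nu .
\end{equation}
If $c_*=0$, then $\E|Z|^q<\infty$ for some $q>p$.
\end{lem}

\begin{proof}
For $k\in\Z$ and $\operatorname{Re}s>1$ put $g_{s,k}(z)=|z|^s(z/|z|)^k$ and $g_{s,k}(0)=0$. Define
$$
\mathcal M_k(s):=\E g_{s,k}(Z),\qquad b_k(s):=\E\Big[g_{s,k}(Z)-\sum_{Q\in\cQ_1}g_{s,k}(Z_Q)\Big].
$$
The first function is analytic for $1<\operatorname{Re}s<p$. By Lemma \ref{lem:add} and \eqref{eq:cross}, the second is analytic for $1<\operatorname{Re}s<p+\eps$, and $|b_k(s)|\le C(|s|+|k|)$ there. From \eqref{eq:smoothing} we obtain
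\begin{equation}\label{eq:mellin}
\big(1-m_k(s)\big)\mathcal M_k(s)=b_k(s),
\end{equation}
where
$$
m_k(s):=N^d\,\E g_{s,k}(A_1)=N^{\,d-\zeta(s)+ik(s-1)\,a\cdot b-k^2\beta^2/2}.
$$
In particular,
\begin{equation}\label{eq:modm}
|m_k(\sigma+i\tau)|=N^{\,d-\zeta(\sigma)-|\tau a+kb|^2/2}.
\end{equation}

Suppose that $m_k(p+i\tau)=1$. Then $\tau a+kb=0$. For $k=0$ this means $\tau=0$. For $k\ne0$ it forces $b=\varrho a$ with $\varrho\ne0$, and $\tau=-k\varrho$. In that case
$$
m_k(p+i\tau)=e^{ik\omega\log N},\qquad\omega:=\varrho\Big(d-\frac{\alpha^2+\beta^2}2\Big).
$$
Here $\omega\ne0$, because $\alpha^2+\beta^2<(\alpha+\beta)^2\le2d$. Since $\log2/\log3$ is irrational, we can choose $N\in\{2,3\}$ with $\omega\log N\notin2\pi\mathbb Q$. Then $m_k\ne1$ on the line $\operatorname{Re}s=p$, except at $k=0$, $s=p$.

By \eqref{eq:modm}, $m_k\to0$ at infinity in vertical strips. So for each $k$ there is $\eps_k\in(0,\eps)$ such that \eqref{eq:mellin} continues $\mathcal M_k$ to the strip $|\operatorname{Re}s-p|\le\eps_k$, with at most linear growth at infinity. The only possible pole is at $s=p$, for $k=0$. Lemma \ref{lem:weak} gives $\mathcal M_0(s)\le C/(p-s)$ as $s\uparrow p$. Hence this pole is at most simple, even when $p$ is a double zero of $1-m_0$. Put
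\begin{equation}\label{eq:cstar}
c_*:=\lim_{s\uparrow p}\frac{p-s}{p}\,\E|Z|^s\in[0,\infty).
\end{equation}

Let $\phi(z)=\varphi(\log|z|)(z/|z|)^k$ with $\varphi\in C_c^\infty(\R)$. The function $\hat\varphi(s)=\int e^{-sy}\varphi(y)\,dy$ is entire and decays rapidly in vertical strips. By Fourier inversion and a shift of the contour to $\operatorname{Re}s=p+\eps_k$,
\begin{equation}\label{eq:shift}
\E\phi(Z/t)=\frac1{2\pi i}\int_{\operatorname{Re}s=p-\eps_k}\hat\varphi(s)\mathcal M_k(s)\,t^{-s}\,ds=\one_{\{k=0\}}\,c_*\,p\,\hat\varphi(p)\,t^{-p}+O(t^{-p-\eps_k}).
\end{equation}
This is \eqref{eq:tailZ} for such $\phi$. Their linear combinations approximate every element of $C_c(\C\setminus\{0\})$ uniformly, with supports in a fixed annulus. Since $[Z]<\infty$, \eqref{eq:tailZ} follows in general.

If $c_*=0$, use \eqref{eq:shift} with $k=0$ and $\varphi\ge\one_{[0,1]}$. It gives $\P(t\le|Z|\le et)=O(t^{-p-\eps_0})$, which proves the last assertion.
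\end{proof}

\section{Combinatorics on a sparse grid}\label{sec:comb}

In this section we prove the following result. By Lemma \ref{lem:mellin}, it implies that $c_*>0$.

\begin{prop}\label{prop:infinite}
We have $\E|Z|^q=\infty$ for every $q>p$.
\end{prop}

Since $Z^\star:=M^\star(I)=\E[Z|X^\star]$, it is enough to consider $Z^\star$. Fix $q>p$ and put $\mu:=-\zeta'(q)>0$. By \eqref{eq:roots}, $\zeta(q)+q\mu=q^2\alpha^2/2>d$. So we can fix $\delta\in(0,\mu)$ with
\begin{equation}\label{eq:eta}
\eta:=\zeta(q)+q\delta-d>0 .
\end{equation}
The proof has three further parameters, $m$, $C_0$ and $C_1$. They are positive integers, chosen in this order and independently of the generation $n$. We take $n$ large and consider points $x\in[\frac14,\frac34]^d$.

\subsection{A large point cannot be cancelled}
For $v\in\R^2$ put $\psi(y):=\exp(i\gamma\cdot v\,K_1(y))-1$, where $K_1$ is the covariance of $Y_1$. This function vanishes for $|y|\ge\lambda$. Since $\gamma\cdot a\neq0$, taking for $v$ a small multiple of $a$ ensures that $\int\psi\ne0$. Define
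$$
G_n(x):=\int\cE_n(y)\,\psi\big(e^{n+m}(y-x)\big)\,dy .
$$

\begin{lem}\label{lem:local}
Almost surely, $|G_n(x)|\le(1+e^{|v|^2/2})\,\E[\,|Z^\star|\,|\F_n]$.
\end{lem}

\begin{proof}
Let $\xi=v\cdot(Y_{n+m+1}-Y_{n+m})(x)$. A Gaussian computation for $M_t(I)$, followed by the limit $t\to\infty$, gives
$$
e^{|v|^2/2}\,\E[Z^\star e^{i\xi}|\F_n]=\int_I\cE_n(y)\Big(1+\psi\big(e^{n+m}(y-x)\big)\Big)dy=\E[Z^\star|\F_n]+G_n(x).
$$
The claim follows since $|e^{i\xi}|=1$.
\end{proof}

\subsection{Probability of $V_x$}
The logarithm of the product of the weights along the ray through $x$ is
$$
S_t(x):=\log\big(e^{-dt}|\cE_t(x)|\big)=a\cdot Y_t(x)-\zeta'(0)\,t .
$$
This is a Brownian motion with variance $\alpha^2$ and drift $-\zeta'(0)$. Following \cite{BM}, we introduce the events
\begin{align*}
V_x&:=\big\{\mu n\le S_n(x)\le\mu n+1,\quad S_k(x)\le\mu n+C_0-\delta(n-k)\ \text{ for }k=0,\dots,n\big\},\\
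\widetilde V_x&:=V_x\cap\big\{|G_n(x)|\ge c_1e^{\mu n}\big\},\qquad c_1:=\tfrac12\,e^{-dm}\Big|\int\psi\Big| .
\end{align*}
Since $\mu+\zeta'(0)=q\alpha^2$, the Gaussian density gives
\begin{equation}\label{eq:pin}
\pi_n:=\P\big(\mu n\le S_n(x)\le\mu n+1\big)\ge c\,n^{-1/2}e^{-q^2\alpha^2n/2}.
\end{equation}

\begin{lem}\label{lem:first}
If $m$ and $C_0$ are large enough, then $\P(\widetilde V_x)\ge\pi_n/2$ for all large $n$.
\end{lem}

\begin{proof}
Condition on $S_n(x)=u\in[\mu n,\mu n+1]$. Let $|y-x|\le\lambda e^{-n-m}$ and $\Delta=Y_n(y)-Y_n(x)$. By \eqref{eq:Kt}, $n-K_n(y-x)\le de^{-m}$. Hence $\Delta$ is conditionally Gaussian with covariance at most $2de^{-m}\,\mathrm{Id}$. Its conditional mean is
$$
-\frac{n-K_n(y-x)}{\alpha^2n}\,\big(u+\zeta'(0)n\big)\,a=O(e^{-m}).
$$
As $\cE_n(y)/\cE_n(x)=e^{\gamma\cdot\Delta}$, we can write
$$
G_n(x)=e^{-d(n+m)}\cE_n(x)\Big(\int\psi+\mathrm{Err}\Big),\qquad\E\big[\,|\mathrm{Err}|\,\big|\,S_n(x)=u\big]\le Ce^{-m/2}.
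$$
For large $m$, Markov's inequality shows that $|G_n(x)|\ge c_1e^{\mu n}$ with conditional probability at least $3/4$.

For $1\le j\le n$, the variable $S_{n-j}(x)$ is conditionally Gaussian. Its mean is at most $\mu(n-j)+1$ and its variance is at most $\alpha^2j$. So the barrier is violated with conditional probability at most
$$
\sum_{j\ge1}\exp\Big(-\frac{(C_0-1+(\mu-\delta)j)^2}{2\alpha^2j}\Big),
$$
which is less than $1/4$ for large $C_0$.
\end{proof}

\subsection{Intersections}
We keep only the points of the sparse grid
$$
\W:=[\tfrac14,\tfrac34]^d\cap\lambda e^{C_1-n}\Z^d .
$$

\begin{lem}\label{lem:pairs}
If $C_1$ is large enough, then for all large $n$ and all $x\in\W$,
$$
\sum_{y\in\W\setminus\{x\}}\P(V_x\cap V_y)\le\pi_n/4 .
$$
\end{lem}

\begin{proof}
Let $k=k(x,y)$ be the least integer with $\lambda e^{-k}\le|x-y|$. It plays the role of the generation of the last common ancestor, and $1\le k\le n-C_1$. The increment $S_n(y)-S_k(y)$ is independent of the whole path $S_\cdot(x)$. On $V_y$, the barrier forces this increment to be at least $\delta(n-k)-C_0$. Markov's inequality with exponent $q$ and \eqref{eq:eta} give
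$$
\P(V_x\cap V_y)\le\pi_n\,e^{qC_0}e^{-(q\delta+\zeta(q))(n-k)}=\pi_n\,e^{qC_0}e^{-(d+\eta)(n-k)} .
$$
At most $Ce^{d(n-C_1-k)}$ points $y\in\W$ have a given value of $k$. So the sum is at most
$$
C\,\pi_n\,e^{qC_0}e^{-dC_1}\sum_{j\ge0}e^{-\eta j},
$$
where $C$ depends only on $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
By inclusion--exclusion and Lemmas \ref{lem:first} and \ref{lem:pairs},
$$
\P\Big(\max_{x\in\W}|G_n(x)|\ge c_1e^{\mu n}\Big)\ge\P\Big(\bigcup_{x\in\W}\widetilde V_x\Big)\ge\tfrac14\,\#\W\,\pi_n\ge c\,e^{dn}\pi_n .
$$
Now Lemma \ref{lem:local}, Jensen's inequality and \eqref{eq:pin} yield
$$
\E|Z^\star|^q\ge c\,e^{q\mu n}e^{dn}\pi_n\ge c\,n^{-1/2}e^{(d-\zeta(q))n}.
$$
Since $\zeta(q)<d$, the right-hand side tends to infinity with $n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Existence of the chaos was shown in Lemma \ref{lem:moments}. Put
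$$
C_\gamma:=c_*\,e^{-d(p-1)c_0}.
$$
This is positive and finite by Lemma \ref{lem:mellin} and Proposition \ref{prop:infinite}. By the portmanteau theorem, it is enough to prove \eqref{eq:main} for bounded Lipschitz $\phi$ vanishing near $0$, and \eqref{eq:main2} then follows as well. We may assume that $F$ is a finite union of closed dyadic cubes containing the support of $f$.

We will use the following estimate. If $[H],[H']\le B$ and $[H-H']\le\eta^{p+1}B$ for some $\eta>0$, then
\begin{equation}\label{eq:pert}
t^p\,\big|\E\phi(H/t)-\E\phi(H'/t)\big|\le C_\phi\,B\,\eta\qquad\text{for all }t>0 .
\end{equation}
Indeed, the event $|H-H'|>\eta t$ has probability at most $\eta Bt^{-p}$. On its complement the two values of $\phi$ differ by at most $C_\phi\eta$, and they both vanish unless $|H|\vee|H'|\ge c_\phi t$.

\Step1 \emph{A small cube.} Let $l=1$ and $Q=x_0+uI\subset F$. Below, $o(1)$ refers to $u\to0$ and is uniform in $x_0$. The field $X'=X(x_0+u\,\cdot)$ on $D_0$ has covariance $K^e+V+\Lambda$, where
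$$
V=-\log u+L(x_0,x_0)-c_0,\qquad\Lambda(x,y)=L(x_0+ux,x_0+uy)-L(x_0,x_0).
$$
For small $u$ we have $V>0$.

We claim that $\Lambda$ is the difference of two continuous covariances with diagonal $o(1)$. By (K) it is enough to check this when $L$ is itself a continuous covariance, say of a scalar field $G$. Put $g(x)=L(x_0+ux,x_0)-L(x_0,x_0)$. Then $\Lambda(x,y)-g(x)-g(y)$ is the covariance of $G(x_0+u\,\cdot)-G(x_0)$, whose variance is $o(1)$. Moreover, with $\eta=(u+\sup|g|)^{1/2}=o(1)$,
$$
2\big(g(x)+g(y)\big)=\Big(\eta+\frac{g(x)}\eta\Big)\Big(\eta+\frac{g(y)}\eta\Big)-\Big(\eta-\frac{g(x)}\eta\Big)\Big(\eta-\frac{g(y)}\eta\Big).
$$
This proves the claim. Consequently
$$
X'+R_1\eqdist X^e+\Omega+R_2,
$$
where $R_1,R_2$ are regular with variance $o(1)$, and $\Omega$ is constant in space with variance $V$.

Put $B=\E|\cE_\Omega|^p=e^{d(p-1)V}$. Lemma \ref{lem:weak} for $X^e$, together with \eqref{eq:rules} and \eqref{eq:condweak}, shows that
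$$
[M_{\widetilde X}(h)]\le CB\|h\|_r^p\qquad\text{for }\widetilde X\in\{X^e+\Omega,\ X^e+\Omega+R_2,\ X'\},
$$
with $C$ independent of $Q$. Since $\E\|(\cE_{R_j}-1)\one_I\|_r^p=o(1)$, conditioning on $R_j$ gives
$$
\big[M_{X'+R_1}(I)-M_{X'}(I)\big]=o(1)B,\qquad\big[M_{X^e+\Omega+R_2}(I)-\cE_\Omega Z\big]=o(1)B .
$$
By \eqref{eq:tailZ} and dominated convergence, $t^p\E\phi(\cE_\Omega Z/t)\to c_*B\int\phi\,d\nu$. Now apply \eqref{eq:pert} twice. Since $M(Q)=u^dM_{X'}(I)$ and $u^{dp}B=|Q|e^{d(p-1)(L(x_0,x_0)-c_0)}$, we obtain
\begin{equation}\label{eq:small}
\limsup_{t\to\infty}\Big|t^p\,\E\phi\big(M(Q)/t\big)-C_\gamma|Q|\,e^{d(p-1)L(x_0,x_0)}\int\phi\,d\nu\Big|\le o(1)\,|Q| .
\end{equation}

\Step2 \emph{Step functions.} Let $f$ be a finite linear combination of indicators of dyadic cubes in $F$, with coefficients in $\C^l$. Subdividing, write $f=\sum_jw_j\one_{Q_j}$ with disjoint dyadic cubes of a small side $u$. Lemma \ref{lem:add} with $\sigma=p+\eps$ gives, for fixed $u$,
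$$
\E\phi\big(M(f)/t\big)=\sum_j\E\phi\big(w_jM(Q_j)/t\big)+O(t^{-p-\eps}).
$$
Apply \eqref{eq:small} to the functions $z\mapsto\phi(zw_j)$, which belong to a finite family independent of $u$. The errors add up to $o(1)|F|$. Letting $u\to0$ proves \eqref{eq:main} for this $f$.

\Step3 \emph{General $f$.} The dyadic averages $f_n$ of $f$ are uniformly bounded step functions, and they converge to $f$ a.e. and in $L^r$. By Lemma \ref{lem:weak}, $[M(f_n)]$ is bounded and $[M(f)-M(f_n)]\to0$. So \eqref{eq:pert} gives
$$
\sup_{t>0}\,t^p\,\big|\E\phi(M(f)/t)-\E\phi(M(f_n)/t)\big|\to0 .
$$
The function $w\mapsto\int\phi(zw)\,\nu(dz)$ is continuous. Hence the right-hand side of \eqref{eq:main} for $f_n$ converges to that for $f$. This proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Here $\zeta(2)=d$, so $p=2$ by \eqref{eq:roots}, and $-\zeta'(2)=\alpha^2-d/2$. From \eqref{eq:mellin} and \eqref{eq:cstar},
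$$
c_*=\frac{b_0(2)}{(2\alpha^2-d)\log N},\qquad b_0(2)=\sum_{Q\ne Q'\in\cQ_1}\E\big[Z_Q\overline{Z_{Q'}}\big].
$$
If $f$ and $g$ have separated supports, conditioning on $R_0$ and on $\F_T$ with large $T$ gives
$$
\E\big[M^e(f)\overline{M^e(g)}\big]=\iint f(x)\overline{g(y)}\,e^{(\alpha^2+\beta^2)K^e(x,y)}\,dx\,dy .
$$
By \eqref{eq:cross} with $\sigma=2$, the left-hand side is continuous on $L^r(Q)\times L^r(Q')$ for $Q\ne Q'$. So the formula extends to $f=\one_Q$, $g=\one_{Q'}$ by monotone convergence, and
$$
b_0(2)=e^{dc_0}\sum_{Q\ne Q'}\int_Q\int_{Q'}|x-y|^{-d}\,dx\,dy .
$$
Let $\mathcal I(u)$ be the integral of $|x-y|^{-d}$ over $\{(x,y)\in I^2:|x-y|>u\}$. By scaling, the pairs with $Q=Q'$ contribute $\mathcal I(Nu)$ to it. The sum above therefore equals
$$
\lim_{u\to0}\big(\mathcal I(u)-\mathcal I(Nu)\big)=|\mathbb S^{d-1}|\log N .
$$
Since $C_\gamma=c_*e^{-dc_0}$, the claim follows.
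\end{proof}

\end{document}
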